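\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{clm}[equation]{Claim}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Unif}{Unif}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Qc}{\mathcal Q}
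\newcommand{\Wc}{\mathcal W}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title[Liouville marginals and mutual information]{Non-Liouville random walks with Liouville marginals: a mutual information criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random walk on a product of two groups can have a non-trivial Poisson boundary although both its projections are Liouville. We show that a probability matrix is the matrix of weights of such a walk if and only if its mutual information is infinite, and that each of these matrices is realized on the square of the lamplighter group.
\end{abstract}

\subjclass[2020]{60J50, 60B15, 43A07, 94A17}
\keywords{random walk, Poisson boundary, Liouville property, mutual information.}

\maketitle

\section*{Introduction}

{\bf 1.} A probability measure $\wt\mu$ on a product $G\times G'$ of countable groups is a coupling of its marginals $\mu$ and $\mu'$, and it runs the random walks $(G,\mu)$ and $(G',\mu')$ side by side. Can one see more at infinity by watching the two walks together than by watching each of them separately? If the entropy $H(\wt\mu)$ is finite, one cannot. It follows from the entropy theory \cite{Der80,KV83,Kai00} that the Poisson boundary of $\wt\mu$ is then generated by the Poisson boundaries of $\mu$ and $\mu'$, see \cite[Claim~4.1]{EF22} and \cite[\S~2]{Kai24}. In particular, a finite entropy coupling of Liouville measures is Liouville.

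\medskip

{\bf 2.} V.~A.~Kaimanovich \cite{Kai24} discovered that this may fail for infinite entropy. His main theorem provides a non-Liouville measure with Liouville marginals on $\Lc\times\Lc$, where $\Lc=\ZZ\wr\ZZ_2$ is the lamplighter group. A.~V.~Alpeev \cite{Alp24} then determined the \emph{groups} that carry non-degenerate examples of this kind: both factors must be amenable and have non-trivial ICC quotients, and this suffices even for symmetric examples. Related phenomena have since been found for stopping times by K.~Chawla and J.~Frisch \cite{CF25} and for convex combinations by B.~Forghani and J.~Frisch \cite{FF26}.

In \cite{Kai24} and \cite{Alp24} the weights of the measure are designed together with its support. They are arranged in large uniform blocks on which the two coordinates determine each other. A wide gap remains between these special weights and the necessary condition $H(\wt\mu)=\infty$.

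\medskip

{\bf 3.} Our purpose is to close this gap. A measure on $G\times G'$ is made of two pieces of data: a probability matrix, and an assignment of group elements to its rows and columns. Entropy depends on the matrix only, and so does the \emph{mutual information}
$$
I(p)=\sum_{x,y}p(x,y)\log\frac{p(x,y)}{p_1(x)p_2(y)}\in[0,\infty]
$$
of a matrix $p$ with the marginals $p_1,p_2$. It is the latter quantity that decides the matter.

\begin{main}
Let $p$ be a probability distribution on a product $A_1\times A_2$ of countable sets, with fully supported marginals. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $I(p)=\infty$;
\item[(ii)] there are countable groups $G_1,G_2$ and maps $f_i:A_i\to G_i$ such that the image of $p$ under $f_1\times f_2$ is non-Liouville and has Liouville marginals;
\item[(iii)] there are bijections $f_i:A_i\to\Lc$ with the same property.
\end{itemize}
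Moreover, for any $\de>0$ the bijections in {\rm (iii)} can be chosen so that the first increment of the walk is recovered from its boundary point with probability at least $1-\de$.
\end{main}

Thus, every measure on $\Lc\times\Lc$ with fully supported marginals and infinite mutual information becomes an example after a permutation of its rows and columns. One can take, for instance, the matrix $(1-\rho)\,q\otimes q+\rho\diag q$, where $q$ is any distribution of infinite entropy and $\rho>0$ is arbitrarily small. This gives non-Liouville couplings of Liouville measures with $\wt\mu\ge(1-\rho)\,\mu\otimes\mu'$. On the other hand, there are no examples with $\wt\mu\le \mathrm{const}\cdot\mu\otimes\mu'$, and none in which one of the marginals has finite entropy.

We prove more in both directions. Finiteness of the mutual information implies that the Poisson boundary is generated by the marginal boundaries, whether or not they are trivial (Theorem~\ref{thm:fin}). The converse holds for any finite number of factors, and for all subproducts at once (Theorem~\ref{thm:inf}).

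\medskip

{\bf 4.} The construction is guided by a theorem of U.~Maurer \cite{Mau93} and R.~Ahlswede -- I.~Csisz\'ar \cite{AC93}, according to which mutual information is the rate at which two correlated sources can produce a secret key. Take a random hash of the first source whose rate lies between its conditional entropy and its entropy. On its own the hash looks like noise (privacy amplification \cite{BBR88,ILL89}), but it can be inverted with the help of the second source (the Slepian -- Wolf theorem, proved by random binning \cite{SW73,Cov75}).

For us the hash is the lamp configuration, and its rate is the drift of the lamplighter. We assign group elements to the letters of $A_1$ and $A_2$ in stages, on ever longer time scales, as in the classical construction of Liouville measures \cite{KV83,Ros81}. At each stage rare letters cover the lamps of one coordinate with noise, while the other coordinate keeps a record that allows one to remove it. Infinite mutual information is what permits doing this infinitely many times. We also use the device of \cite{Kai24} by which a single step randomizes a long interval of lamps.

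\medskip

{\bf 5.} In view of Alpeev's theorem one might hope to prescribe both the matrix and the groups, i.e., to replace $\Lc$ in (iii) by any amenable group with a non-trivial ICC quotient. This is false. A.~Erschler \cite{Ers04} proved that for $d\ge3$ all non-degenerate finite entropy measures on $\ZZ^d\wr\ZZ_2$ are non-Liouville. We show that her entropy assumption can be relaxed to
$$
\sum_g\mu(g)\bigl(-\log\mu(g)\bigr)^{2/d}<\infty \;,
$$
and that the exponent $2/d$ is optimal (Theorem~\ref{thm:d}). Hence some matrices of infinite mutual information have no realization with irreducible Liouville marginals on these groups. We do not know for exactly which groups the Main Theorem remains true.

\medskip

{\bf 6.} Section~\ref{sec:1} collects the facts about the Poisson boundary that we need, and Section~\ref{sec:2} treats the case of finite mutual information. Section~\ref{sec:3} contains preliminaries on random configurations. In Section~\ref{sec:4} we describe the random walks used at one stage of the construction, and in Section~\ref{sec:5} we assemble the stages and prove the Main Theorem. Higher dimensional lamplighters are considered in Section~\ref{sec:6}.

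\section{Poisson boundary and Liouville property} \label{sec:1}

\subsection{}

Logarithms are taken to the base $2$, and $\|\cdot\|$ is the $\ell^1$ norm. The \textsf{random walk} $(G,\mu)$ on a countable group is the sequence $g_t=h_1\cdots h_t$, where $g_0=e$ and the \textsf{increments} $h_t$ are independent and $\mu$-distributed. Its \textsf{Poisson boundary} is the space of ergodic components of the time shift on the path space. We write $\xi$ for the boundary point of the path $(g_t)$. The measure $\mu$ is \textsf{Liouville} if $\xi$ is almost surely constant, and \textsf{irreducible} if its support generates $G$ as a group.

\subsection{}

The following facts can be found in \cite{KV83,Kai92}; see also \cite[\S~1]{Kai24}. The group acts on the boundary, and
\begin{equation} \label{eq:equi}
\xi=g_s\xi_s \;,
\end{equation}
where $\xi_s$ is the boundary point of the path with the increments $h_{s+1},h_{s+2},\dots$. The variable $\xi$ generates (mod $0$) the tail $\si$-algebra of the sequence $(g_t)$. Therefore, by the Markov property and the backward martingale theorem, for every $s$
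\begin{equation} \label{eq:mart}
\bigl\|\Law(g_s\mid g_t)-\Law(g_s\mid\xi)\bigr\|\xrightarrow[t\to\infty]{}0 \qquad\text{almost surely.}
\end{equation}
Homomorphic images of Liouville measures are Liouville, and so are all measures on abelian groups. An irreducible measure $\mu$ is Liouville if and only if all bounded \textsf{harmonic functions}, i.e., bounded solutions of $F(g)=\sum_h\mu(h)F(gh)$, are constant. In this case the lazy measure $\mathring\mu=\frac12(\de_e+\mu)$ satisfies
\begin{equation} \label{eq:inv}
\|g\mathring\mu^{*t}-\mathring\mu^{*t}\|\xrightarrow[t\to\infty]{}0\qquad\forall\,g\in G \;.
\end{equation}

\section{Mutual information of random walks} \label{sec:2}

\subsection{}

We denote by $\KL(a\,\|\,b)=\sum_xa(x)\log\bigl(a(x)/b(x)\bigr)$ the Kullback -- Leibler divergence of two distributions on a countable set. It is lower semicontinuous with respect to the pointwise convergence of both arguments. The \textsf{mutual information} (or total correlation) of a random vector $X=(X^1,\dots,X^r)$ with a discrete law $p$ and marginals $p_i$ is
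$$
I(p)=\KL(p\,\|\,p_1\otimes\dots\otimes p_r) \;.
$$
It does not increase under coordinatewise maps, and it is additive when two independent vectors are joined coordinate by coordinate. For two variables we use the customary notation $I(X;Y)$, and $I(X;Y\mid Z)$ for the conditional version. For $S\subset\{1,\dots,r\}$ let $p_S$ be the law of $X^S=(X^i)_{i\in S}$. By the chain rule,
\begin{equation} \label{eq:chain}
I(p_S)=I(p_{S\sm i})+I(X^i;X^{S\sm i})\qquad\forall\,i\in S \;.
\end{equation}

\subsection{}

Let $\wt\mu$ be a probability measure on a product $G_1\times\dots\times G_r$ of countable groups. Let $g_t=(g_t^1,\dots,g_t^r)$ be the corresponding walk, $\xi$ its boundary point, and $\xi^i$ the boundary point of the marginal walk $(g_t^i)$. Each $\xi^i$ is a function of $\xi$.

\begin{thm} \label{thm:fin}
If $I(\wt\mu)<\infty$, then $\xi$ is almost surely a function of $\zeta=(\xi^1,\dots,\xi^r)$. In particular, $\wt\mu$ is Liouville if and only if all its marginals are Liouville.
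\end{thm}

\begin{proof}
Put $I_t=I(\wt\mu^{*t})$. For $s<t$ the map $(g_s,g_t)\mapsto(g_s,g_s^{-1}g_t)$ is a coordinatewise bijection, so the mutual information of the $r$ variables $(g^i_s,g^i_t)$ equals $I_s+I_{t-s}$. The chain rule for the divergence gives
\begin{equation} \label{eq:Ist}
I_s+I_{t-s}=I_t+\Eb\,\KL\Bigl(\Law(g_s\mid g_t)\,\Big\|\,\bigotimes_i\Law(g_s^i\mid g_t^i)\Bigr) \;.
\end{equation}
In particular, the sequence $(I_t)$ is subadditive and finite. Let $\iota=\lim I_t/t$; then $\limsup_t(I_t-I_{t-s})\ge s\iota$. Apply \eqref{eq:mart} to the walk and to its marginals, and let $t\to\infty$ in \eqref{eq:Ist}. By lower semicontinuity and Fatou's lemma,
$$
\Eb\,\KL\bigl(\Law(g_s\mid\xi)\,\big\|\,\pi_\zeta\bigr)\le I_s-s\iota \;,
\qquad\text{where}\quad \pi_\zeta=\bigotimes_i\Law(g_s^i\mid\xi^i) \;.
$$
The measure $\pi_\zeta$ depends on $\zeta$ only. The left-hand side is therefore the sum of $I(g_s;\xi\mid\zeta)$ and $\Eb\,\KL(\Law(g_s\mid\zeta)\,\|\,\pi_\zeta)\ge0$, whence
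\begin{equation} \label{eq:os}
I(g_s;\xi\mid\zeta)\le I_s-s\iota=o(s) \;.
\end{equation}

On the other hand, $(h_1,\dots,h_s)$ and $\xi$ are conditionally independent given $g_s$, and hence also given $(g_s,\zeta)$. Thus,
$$
I(g_s;\xi\mid\zeta)=I(h_1,\dots,h_s;\xi\mid\zeta)=\sum_{k=1}^sI(h_k;\xi\mid\zeta,h_1,\dots,h_{k-1}) \;.
$$
By \eqref{eq:equi}, the triple $(h_k,g_{k-1}^{-1}\xi,g_{k-1}^{-1}\zeta)$ is independent of $h_1,\dots,h_{k-1}$ and has the law of $(h_1,\xi,\zeta)$. All terms of the last sum are therefore equal, and by \eqref{eq:os} they vanish. Consequently, given $\zeta$, the point $\xi$ is independent of the whole sequence of increments. Being a function of this sequence, it is determined by $\zeta$.
\end{proof}

\begin{rem}
The main theorem of \cite{Kai24} involves couplings of the uniform measures $\ka_n$ on a sequence of blocks, all but finitely many of which are written there as $\ka_n\otimes\ka_n$. As its proof shows, this has to be read as the \emph{diagonal} coupling. The mutual information is then infinite, in agreement with Theorem~\ref{thm:fin}.
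\end{rem}

\section{Wreath products and random configurations} \label{sec:3}

\subsection{}

Let $\Phi$ be the group of finitely supported \textsf{configurations} $\ph:\ZZ^d\to\ZZ_2$. We denote by $\eps_y$ the configuration with support $\{y\}$, and by $T^n$ the shift, $T^n\eps_y=\eps_{y+n}$. The group $\Lc_d=\ZZ^d\wr\ZZ_2$ consists of the pairs $(n,\ph)\in\ZZ^d\times\Phi$ with the product
$$
(n,\ph)(n',\ph')=(n+n',\ph+T^n\ph') \;.
$$
We call $n$ the \textsf{displacement} of $(n,\ph)$, and identify $\Phi$ with the normal subgroup of elements with zero displacement.

\begin{clm} \label{clm:liou}
An irreducible measure $\mu$ on $\Lc_d$ is Liouville if $\inf_t\|\ph\mu^{*t}-\mu^{*t}\|=0$ for all $\ph\in\Phi$.
\end{clm}

\begin{proof}
A bounded harmonic function $F$ satisfies $|F(g\ph)-F(g)|\le\|\ph\mu^{*t}-\mu^{*t}\|\sup|F|$ for every $t$. Hence it descends to the abelian group $\Lc_d/\Phi$, where it must be constant.
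\end{proof}

Until Section~\ref{sec:6} we have $d=1$ and $\Lc=\Lc_1$. Intervals are understood as intervals of integers, and $\Phi_J$ is the group of configurations supported in $J$.

\subsection{}

We begin with two properties of sums of shifts of random configurations.

\begin{clm} \label{clm:tri}
Let $J$ be a finite interval, let $\om$ be uniformly distributed on $\Phi_J$, and let $Q\subset\ZZ$ be a finite set with the least element $a$. Then the restriction of $\sum_{b\in Q}T^b\om$ to $a+J$ is uniformly distributed.
\end{clm}

\begin{proof}
Its value at $a+j$ is the sum of $\om(j)$ and of some values $\om(j')$ with $j'<j$.
\end{proof}

The second property is a variant of the leftover hash lemma \cite{ILL89}.

\begin{clm} \label{clm:hash}
Let $\ol q$ be a distribution on a finite set $C$, and let $\gamma H(\ol q)>1$. There is $c>0$ with the following property. Let $Q\subset[0,u]$ with $|Q|\ge\gamma u$, and let $(Y_a)_{a\in Q}$ be independent and $\ol q$-distributed. For a family $\om=(\om_x)_{x\in C}$ in $\Phi_{[0,u]}$ denote by $\la_\om$ the law of the restriction of $\sum_{a\in Q}T^a\om_{Y_a}$ to $[0,u]$. If the $\om_x$ are independent and uniform, then
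$$
\Eb_\om\|\eps_u\la_\om-\la_\om\|\le4e^{-cu} \;.
$$
\end{clm}

\begin{proof}
For a word $y\in C^Q$ let $P(y)$ be its probability and $s(y)\in\Phi_{[0,u]}$ the corresponding restricted sum. Fix $v$ with $1<v<\gamma H(\ol q)$, and call $y$ typical if $P(y)\le2^{-vu}$. By Hoeffding's inequality the other words have total probability at most $e^{-c'u}$, where $c'>0$ depends only on $\ol q,\gamma,v$. The part $\la'$ of $\la_\om$ that comes from typical words satisfies
$$
\|\eps_u\la'-\la'\|_{\ell^2}^2=2\sum_{y,y'\ \text{typical}}P(y)P(y')\bigl(\mathbf 1_{s(y)+s(y')=0}-\mathbf 1_{s(y)+s(y')=\eps_u}\bigr) \;.
$$
Suppose that $y\ne y'$, and let $a$ be the first place where they differ. Then $s(y)+s(y')$ vanishes on $[0,a-1]$. By Claim~\ref{clm:tri}, applied to $\om_{y_a}$ with the other $\om_x$ fixed, it is uniform on $\Phi_{[a,u]}$. So the off-diagonal terms have zero mean, while the diagonal contributes at most $2^{1-vu}$. By the Cauchy -- Schwarz inequality,
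$$
\Eb_\om\|\eps_u\la_\om-\la_\om\|\le\bigl(2^{u+1}\cdot2^{1-vu}\bigr)^{1/2}+2e^{-c'u} \;,
$$
which gives the claim.
\end{proof}

\subsection{}

We shall also need almost uniform blocks inside an arbitrary distribution of infinite entropy.

\begin{clm} \label{clm:block}
Let $q$ be a fully supported distribution on a countable set $A$ with $H(q)=\infty$, and let $B\subset A$ be finite. For an unbounded set of integers $W$ there are sets $E_W\subset A\sm B$ such that $|E_W|=2^W$, $q(E_W)\ge W^{-4}$, and, as $W\to\infty$,
$$
q(E_W)\to0 \;,\qquad \theta_W:=\|q(\,\cdot\mid E_W)-\Unif(E_W)\|\to0 \;.
$$
\end{clm}

\begin{proof}
Fix $\theta\in(0,1)$ and put $B_k=\{x:(1+\theta)^{-k-1}<q(x)\le(1+\theta)^{-k}\}$. These sets are disjoint, and $\sum kq(B_k)=\infty$ because $H(q)=\infty$. Hence there are arbitrarily large $k$ with $k^{-3}\le q(B_k)\le\theta$ and $B_k\cap B=\varnothing$. For these $k$ one has $|B_k|\ge k^{-3}(1+\theta)^k$, so that $W=\lfloor\log|B_k|\rfloor$ grows at least linearly in $k$. Any subset of $B_k$ of size $2^W$ has measure at least $q(B_k)/4$, which exceeds $W^{-4}$ for large $k$. The conditional distribution on this subset is within $\theta$ of the uniform one. It remains to let $\theta\to0$.
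\end{proof}

\section{Labellings and random walks on the group $\Lc$} \label{sec:4}

\subsection{}

In this section $q$ is a fully supported distribution of infinite entropy on a countable \textsf{alphabet} $A$, and $X_1,X_2,\dots$ are independent $q$-distributed \textsf{letters}. Given a map $f:D\to\Lc$ on a finite set $D\subset A$, we call the letters outside $D$ \textsf{blank} and agree that $f$ sends them to the identity. We call $f$ a \textsf{labelling} if its \textsf{drift}, i.e., the mean displacement of $f(X_1)$, is positive. In this case the walk
$$
f(X_1)\cdots f(X_t)=(n_t,\psi_t)
$$
satisfies $n_t\to+\infty$, and $\psi_t$ stabilizes on every ray $(-\infty,m)$. We denote the limit configuration by $\Psi(f)$, and its restriction to $(-\infty,m)$ by $\Psi_m(f)\in\Phi$. We say that the letter $X_t$ is \textsf{read at the position} $n_{t-1}$. All labellings are driven by the same sequence of letters.

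An element $(n,\ph)$ has \textsf{depth at most} $b\ge0$ if $n\ge-b$ and $\supp\ph\subset[-b,\infty)$.

\begin{clm} \label{clm:stab}
Let $f:D\to\Lc$ be a labelling, $m\in\ZZ$, and $\si>0$.
\begin{itemize}
\item[(a)] For every $b$ there is $\beta>0$ with the following property. If $f'$ extends $f$ to a finite set $D'$ with $q(D'\sm D)<\beta$, and the new labels have depth at most $b$, then $f'$ is a labelling and
\begin{equation} \label{eq:close}
\Pb\{\Psi_m(f')\ne\Psi_m(f)\}<\si \;.
\end{equation}
\item[(b)] For every finite $D'\supset D$ there is an extension $f'$ to $D'$ that satisfies \eqref{eq:close} and whose new labels lie in $\Phi$ and differ from each other and from the old ones.
\end{itemize}
\end{clm}

\begin{proof}
(a) Let $\ell$ be the drift of $f$. Increase $b$ so that the old labels have depth and displacement at most $b$, and let $\beta\le\ell/2b$. Subtracting $b\mathbf 1_{D'\sm D}(X_t)$ from the displacement of $f(X_t)$ gives a common lower bound for the displacements of $f(X_t)$ and $f'(X_t)$. It takes values in $[-b,b]$ and has mean at least $\ell/2$. By Hoeffding's inequality there is $t_0$, independent of $f'$ and $\beta$, such that with probability greater than $1-\si/2$ both walks stay in $[m+b,\infty)$ from time $t_0$ on. On this event only the first $t_0$ increments affect $(-\infty,m)$. They are the same for both walks with probability at least $1-t_0\beta$, so it suffices to take $\beta\le\si/2t_0$.

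(b) Use the labels $\eps_k$ with distinct $k\ge k_0$, where $k_0$ is large. The positions $n_t$ do not change, and neither does $\Psi_m$ on the event $\{\inf n_t\ge m-k_0\}$.
\end{proof}

\subsection{}

It is easy to make the limit configuration keep a record of prescribed letters.

\begin{clm} \label{clm:record}
Let $f:D\to\Lc$ be an injective labelling, $C\subset A\sm D$ a non-empty finite set, $t\ge1$, and $\si>0$. There is an injective extension $f'$ to $D\cup C$, with new labels of depth $0$, such that the first $t$ letters of the sequence $(X_s)$ that belong to $C$ can be recovered from $\Psi(f')$ with probability greater than $1-\si$.
\end{clm}

\begin{proof}
Enumerate $C=\{x_1,x_2,\dots\}$ and put $f'(x_k)=(3M,\eps_M+\eps_{M+k})$. Here $M$ is so large that $M/4$ exceeds $|C|$ and the old displacements, and the old configurations are supported in $[-M/4,M/4]$. Let $n_s$ be the positions of the old walk, and let $\tau$ be the time of the $t$-th letter from $C$. With probability tending to $1$ as $M\to\infty$ one has $n_s\ge-M/4$ for all $s$ and $n_s\le M/4$ for $s\le\tau$.

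The position of the new walk is $n_s$ plus $3M$ times the number of letters from $C$ read so far. On the above event, the old letters read before $\tau$ only affect lamps within distance $M/2$ of $3M\ZZ$, and all letters read after $\tau$ only affect $[3Mt-M/2,\infty)$. Hence for $0\le l<t$ the interval $3Ml+(M/2,2M]$ contains exactly two lit lamps. The distance between them is the index of the $(l+1)$-st letter from $C$.
\end{proof}

\subsection{} \label{sec:code}

We now describe the extension that covers the old lamps with noise. Let $f:D\to\Lc$ be a labelling with drift $\ell$, and let $\rho(N)$ be the probability that its position is ever at most $-N$. By Hoeffding's inequality, $\rho(N)$ decays exponentially. Fix a non-empty finite set $C\subset A\sm D$ and an integer $N$ greater than all the old displacements, and put
$$
\al=q(C) \;,\qquad \ol q=q(\,\cdot\mid C) \;,\qquad \ell'=\ell+\al N \;.
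$$
Let $E_W\subset A\sm(D\cup C)$ be the sets from Claim~\ref{clm:block}; the parameter $W$ always runs through the values provided by that claim. Take an integer $L$ such that the old labels have depth at most $L$, put $J=[-L,W-L-1]$, and fix a bijection $\ka:E_W\to\Phi_J$. Finally, let $\om=(\om_x)_{x\in C}$ be independent uniform elements of $\Phi_J$, chosen independently of the letters. We extend $f$ to the labelling
\begin{equation} \label{eq:fom}
f_\om(x)=
\begin{cases}
f(x) \;, & x\in D \;,\\
(N,\om_x) \;, & x\in C \;,\\
(0,\ka(x)+\eps_{W-L}) \;, & x\in E_W \;.
\end{cases}
\end{equation}
If $f$ is injective, then so is $f_\om$ with probability tending to $1$ as $W\to\infty$; this is the only purpose of the term $\eps_{W-L}$. We shall also use the \textsf{noiseless} extension $f^\circ$ of $f$ to $D\cup C$, given by $f^\circ(x)=(N,0)$ for $x\in C$.

The labellings $f_\om$ and $f^\circ$ have the same positions, which we denote by $n_t$ for the rest of this section, and the same drift $\ell'$. These positions do not depend on $L,W,\om$. Let $\Qc\subset\ZZ$ be the set of positions at which letters from $C$ are read.

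\begin{clm} \label{clm:dens}
Suppose that
\begin{equation} \label{eq:upper}
\ell'<\bigl(1-\rho(N)\bigr)\,\al H(\ol q) \;.
\end{equation}
Then there are $\gamma>1/H(\ol q)$ and $c_0,c>0$ such that
$$
\Pb\bigl\{|\Qc\cap[a,a+u]|<\gamma u\bigr\}\le c_0e^{-cu}\qquad\forall\,a,u\ge0 \;.
$$
\end{clm}

\begin{proof}
Let $a_1,a_2,\dots$ be the positions at which the successive letters from $C$ are read. The variable $a_1$ is a sum of a geometric number of bounded terms. It has exponential tails, and its mean is $\ell/\al$ by Wald's identity. The sequence $(a_k)$ is a random walk whose increments are distributed as $N+a_1$ and have mean $\ell'/\al$.

The difference $a_k-a_1$ is $(k-1)N$ plus a position of the old walk restarted after the first letter from $C$. Therefore $\Pb\{a_k>a_1\ \forall\,k>1\}\ge1-\rho(N)$. By duality \cite[\S~XII.2]{Fel71}, this probability is the reciprocal of the mean of the first strict ascending ladder epoch. The corresponding ladder height $\Gamma$ does not exceed the last increment. By Wald's identity and \eqref{eq:upper},
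$$
\Eb\Gamma\le\frac{\ell'}{\al(1-\rho(N))}<H(\ol q) \;,\qquad
\Pb\{\Gamma>y\}\le\frac{\Pb\{N+a_1>y\}}{1-\rho(N)} \;.
$$
Thus $\Qc$ contains a renewal sequence that starts at $a_1$, and whose gaps are distributed as $\Gamma$ and have exponential tails.

Choose $\gamma$ with $1/H(\ol q)<\gamma<1/\Eb\Gamma$, and put $\theta=(1-\gamma\Eb\Gamma)/2$. The first renewal point in $[a,\infty)$ exceeds $a+\theta u$ with probability at most
$$
\Pb\{a_1>\theta u\}+\sum_{y\ge1}\Pb\{\Gamma>\theta u+y\} \;,
$$
which is exponentially small in $u$. By Cram\'er's bound, so is the probability that the next $\lceil\gamma u\rceil$ gaps add up to more than $(1-\theta)u$.
\end{proof}

\subsection{}

If the drift $\ell'$ is not too large, the noise hides the lamps near the origin. For $k\ge1$ put
$$
\Delta_k(\om)=\limsup_{t\to\infty}\ \sup_{F,\ph}\ \bigl\|\ph F(q)^{*t}-F(q)^{*t}\bigr\| \;.
$$
Here $\ph$ runs through $\Phi_{[-k,k]}$, and $F$ runs through the maps $A\to\Lc$ that agree with $f_\om$ on its domain and send all other letters into $\Phi$.

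\begin{lem} \label{lem:hide}
Under condition \eqref{eq:upper}, for every $k$
$$
\lim_{L\to\infty}\limsup_{W\to\infty}\Eb_\om\Delta_k(\om)=0 \;.
$$
\end{lem}

\begin{proof}
Let $L>k$ and $W>L+k$. Define the \textsf{skeleton} of the sequence $(X_t)$ by replacing all letters from $C$ with one symbol and all letters from $E_W$ with another. The skeleton determines the positions $n_t$, which are the same for all the maps $F$. It also determines the set $\Qc$, the first time $\tau$ with $X_\tau\in E_W$, and the position $z=n_{\tau-1}$. For $a\in\Qc$ let $Y_a$ be the first letter from $C$ read at $a$. Given the skeleton, the $Y_a$ are $\ol q$-distributed and independent of each other and of $X_\tau$.

\emph{One lamp.} For $j\ge-L$ let $\la_j$ be the law, given $\om$ and the skeleton, of the restriction of
$$
\sum_{a\in\Qc,\ a\ge0}T^a\om_{Y_a}
$$
to $[-L,j]$, and put $d_j=\|\eps_j\la_j-\la_j\|$. Only the terms with $a\le j+L$ contribute to this restriction. Let $u=\min(j+L,W-1)$ and $a_0=j+L-u$. The terms with $a<a_0$ are independent of the others, so dropping them can only increase $d_j$. What remains is supported in $[j-u,j]$ and involves only the values of the $\om_x$ on $[-L,u-L]\subset J$. Up to a shift, this is the sum from Claim~\ref{clm:hash} for the set $\Qc\cap[a_0,a_0+u]$. Averaging over $\om$ and the skeleton, we obtain from Claims~\ref{clm:hash} and~\ref{clm:dens} that
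\begin{equation} \label{eq:dj}
\Eb_\om\Eb\,d_j\le c_1e^{-c\min(j+L,\,W-1)} \;,
\end{equation}
where $c_1,c>0$ do not depend on $j,L,W$.

\emph{All lamps.} Fix $\om$ and a skeleton with $L\le z\le W^5$, and consider
$$
\chi=\sum_{a\in\Qc\cap[0,z]}T^a\om_{Y_a}+T^z\ka(X_\tau) \;.
$$
This configuration is supported in the disjoint union of $[-L,z-L-1]$ and $z+J$. Its law is within $\theta_W$ of $\la_{z-L-1}\otimes\Unif(\Phi_{z+J})$. Since
$$
\la_{j-1}\otimes\Unif(\ZZ_2)=\tfrac12(\la_j+\eps_j\la_j) \;,
$$
we can replace the lamps $j=z-L-1,\dots,-k$ one after another with independent fair bits, at the cost of $d_j/2$ each. The resulting measure is invariant under $\Phi_{[-k,k]}$. Hence
$$
\|\ph\Law(\chi)-\Law(\chi)\|\le2\theta_W+\sum_{j=-k}^{W^5}d_j\qquad\forall\,\ph\in\Phi_{[-k,k]} \;.
$$

Let $\tau'$ be the last of the finitely many times at which the letters that enter $\chi$ are read. It is a function of the skeleton. If $t\ge\tau'$, then $F(X_1)\cdots F(X_t)=(n_t,\chi+\chi')$, where $\chi'$ is conditionally independent of $\chi$ given the skeleton. Since $\Pb\{\tau'>t\}\to0$ as $t\to\infty$, it follows that
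$$
\Delta_k(\om)\le2\Pb\{z<L\}+2\Pb\{z>W^5\}+2\theta_W+\sum_{j=-k}^{W^5}\Eb\,d_j \;.
$$
Let $W\to\infty$. Then $\tau\to\infty$ in probability, so that $\Pb\{z<L\}\to0$. Further, $z\le N\tau$ and $\Eb\tau\le W^4$, so that $\Pb\{z>W^5\}\le N/W$. By \eqref{eq:dj},
$$
\limsup_{W\to\infty}\Eb_\om\Delta_k(\om)\le c_1\sum_{j\ge-k}e^{-c(j+L)} \;,
$$
and the right-hand side tends to $0$ as $L\to\infty$.
\end{proof}

\subsection{}

If the drift $\ell'$ is not too small, the noise can be removed with the help of side information. Let $V_s=X_s$ if $X_s\in C$, and $V_s=*$ otherwise. Suppose that the letters are part of an i.i.d.\ sequence $(X_s,U_s)$, independent of $\om$, in which $U_s$ is a vector with at most $r-1$ components. Each component takes finitely many values and differs from $*$ with positive probability. The \textsf{digest of length} $t$ consists of the first $t$ values other than $*$ in each component of the sequence $(U_s)$, without the times at which they occur.

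\begin{lem} \label{lem:decode}
Suppose that
\begin{equation} \label{eq:lower}
H(V_1\mid U_1)+r+\log(|D|+1)\le\ell'-2 \;,
\end{equation}
and fix $L$ and $m$. There is a rule for guessing $\Psi_m(f^\circ)$ from $\om$, $\Psi(f_\om)$ and the digest of length $t$ whose error probability $e(t,W)$, averaged over $\om$, satisfies
$$
\lim_{t\to\infty}\limsup_{W\to\infty}e(t,W)=0 \;.
$$
\end{lem}

\begin{proof}
For a word $w$ of length $t$ in the alphabet $D\cup C\cup\{*\}$, with $*$ blank, let $\psi^\om(w)$ and $\psi^\circ(w)$ be the configurations of the products of its labels under $f_\om$ and $f^\circ$. Then
\begin{equation} \label{eq:lin}
\psi^\om(w)=\psi^\circ(w)+\sum_{x\in C}\ \sum_{a\in Q_x(w)}T^a\om_x \;,
\end{equation}
where $Q_x(w)$ is the set of positions at which $x$ is read an odd number of times. Let $w_0$ be the word $X_1\dots X_t$ with all letters outside $D\cup C$ replaced by $*$.

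We first build a set $\Wc$ of candidates for $w_0$ out of the digest. The digest leaves at most $2^{(r-1)t}$ possibilities for $(U_1,\dots,U_t)$. For each of them we keep those values of $(V_1,\dots,V_t)$ whose conditional probability is at least $2^{-t(H(V_1\mid U_1)+1)}$. Each such value corresponds to at most $(|D|+1)^t$ words, and these words form $\Wc$. By \eqref{eq:lower}, $|\Wc|\le2^{(\ell'-2)t}$. By the law of large numbers, $\Pb\{w_0\in\Wc\}\to1$.

Put $u=\lfloor(\ell'-1)t\rfloor-L$, and let $t$ be so large that $u>m$. The rule is to find a word $w\in\Wc$ with $\psi^\om(w)=\Psi(f_\om)$ on $(-\infty,u)$, and to return the restriction of $\psi^\circ(w)$ to $(-\infty,m)$.

With probability tending to $1$ as $t\to\infty$ one has $n_s\ge(\ell'-1)t$ for all $s\ge t$. With probability at least $1-tq(E_W)$ none of the first $t$ letters is in $E_W$. When both events occur, $\Psi(f_\om)=\psi^\om(w_0)$ and $\Psi(f^\circ)=\psi^\circ(w_0)$ on $(-\infty,u)$. If also $w_0\in\Wc$, then an error requires a word $w\in\Wc$ such that
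$$
\psi^\circ(w)\ne\psi^\circ(w_0)\ \text{ on }(-\infty,m) \;,\qquad
\psi^\om(w)=\psi^\om(w_0)\ \text{ on }(-\infty,u) \;.
$$

Fix the sequence $(X_s,U_s)$ and a word $w\in\Wc$ with the first property. If all the symmetric differences $Q_x(w)\triangle Q_x(w_0)$ lie in $[m+L,\infty)$, then the second property is impossible by \eqref{eq:lin}. Otherwise one of them has a least element $a$ with $-Lt\le a<m+L$. Once $W$ is large in terms of $t$ and $L$, the interval $a+J$ contains $[m,u-1]$. By Claim~\ref{clm:tri}, applied to this $\om_x$ with the others fixed, the second property has probability at most $2^{m-u}$. The sum of these probabilities over $\Wc$ is at most $2^{-t+L+m+1}$, which completes the proof.
\end{proof}

\section{Infinite mutual information} \label{sec:5}

\subsection{}

Let $p$ be a distribution on a product $A_1\times\dots\times A_r$ of countable sets with fully supported marginals $p_i$. Let $X$ and $X_1,X_2,\dots$ be independent $p$-distributed vectors. Call a set $S\subset\{1,\dots,r\}$ \textsf{critical} if it is minimal among the sets with $I(p_S)=\infty$. By \eqref{eq:chain},
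\begin{equation} \label{eq:crit}
I(X^i;X^{S\sm i})=\infty\qquad\text{for every critical $S$ and every }i\in S \;.
\end{equation}
In this subsection we assume that all the entropies $H(p_i)$ are infinite.

Fix $\de\in(0,1)$. A system of injective labellings $f_i:D_i\to\Lc$ of the alphabets $(A_i,p_i)$, each driven by its own coordinate $(X^i_t)$, is called \textsf{legible} if for every critical $S$ one can guess $X_1^S$ from the limit configurations $\Psi(f_i)$, $i\in S$, with probability greater than $1-\de$. By the martingale theorem, the restrictions $\Psi_m(f_i)$ are then sufficient for this, provided $m$ is large. In particular, legibility is preserved by the injective extensions from Claim~\ref{clm:stab} when $m$ is large and $\si$ is small.

Legible systems exist. Indeed, for each $i$ take a set $D_i=\{x_0,\dots,x_{M-1}\}$ with $p_i(D_i)>1-\de/r$, and put $f_i(x_k)=(M,\eps_k)$. If $X_1^i=x_k$, then the leftmost lit lamp of $\Psi(f_i)$ is at $k$.

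The following lemma is one stage of the construction.

\begin{lem} \label{lem:key}
Let $(f_1,\dots,f_r)$ be a legible system, $1\le i\le r$, and $k\ge1$. There are a legible system of extensions $(f'_1,\dots,f'_r)$ and a time $t\ge1$ such that
$$
\bigl\|\ph F(p_i)^{*t}-F(p_i)^{*t}\bigr\|<1/k\qquad\forall\,\ph\in\Phi_{[-k,k]}
$$
for every map $F:A_i\to\Lc$ that agrees with $f'_i$ on its domain and sends all other letters into $\Phi$.
\end{lem}

\begin{proof}
Choose $m$ and $\si>0$ so that for every critical $S$ the vector $X_1^S$ can be guessed from $(\Psi_m(f_j))_{j\in S}$ with probability greater than $1-\de+(r+2)\si$. Let $\beta$ be a constant that works in Claim~\ref{clm:stab}(a) for these $m,\si$, for $b=0$, and for all the labellings $f_j$.

\emph{Choice of the new letters.} Given sets $C_j\subset A_j\sm D_j$, let $V^j=X^j$ if $X^j\in C_j$, and $V^j=*$ otherwise. We claim that for every $K$ there are non-empty finite sets $C_j$ with $p_j(C_j)<\beta$ such that
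\begin{equation} \label{eq:K}
H(V^i)>K \;,\qquad I(V^i;V^{S\sm i})>K\quad\text{for all critical }S\ni i \;.
\end{equation}
First take cofinite sets $C_j$ with $p_j(C_j)<\beta$. Each $X^j$ is then a function of $V^j$ and of a variable with finitely many values. By \eqref{eq:crit} and our assumption on $H(p_i)$, all the quantities in \eqref{eq:K} are infinite. By lower semicontinuity, they remain greater than $K$ for sufficiently large finite subsets of the $C_j$.

\emph{Choice of the drift.} We apply \S~\ref{sec:code} to $q=p_i$, $f=f_i$ and $C=C_i$. Since $\al\le1$, there is an integer $N$ such that $\ell'=\ell+\al N$ satisfies
$$
H(V^i)-4<\ell'\le H(V^i)-3 \;.
$$
If $K>\ell+4$, then $N>K-\ell-4$. As $\rho(N)$ decays exponentially and $\ell'\le\ell+N$, we can take $K$ so large that $N$ exceeds the old displacements and
$$
\frac{\ell'}{1-\rho(N)}<\ell'+2\le H(V^i)-1\le\al H(\ol q) \;.
$$
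This is condition \eqref{eq:upper}. We also require $K\ge r+6+\log(|D_i|+1)$. For every critical $S\ni i$ one has
$$
H(V^i\mid V^{S\sm i})<H(V^i)-K<\ell'+4-K \;,
$$
so condition \eqref{eq:lower} holds for the side information $V^{S\sm i}$.

\emph{Choice of the labels.} By Lemma~\ref{lem:hide} and Markov's inequality we can fix $L$ so that, for all large $W$, the inequality $\Delta_k(\om)<1/k$ holds with probability greater than $3/4$. Next, by Lemma~\ref{lem:decode}, we can fix a digest length $s$ with the following property. For all large $W$, with probability greater than $3/4$ the family $\om$ is such that the guessing rules for all critical $S\ni i$ have error probability less than $\si$. Finally, for large $W$ the labelling $f_\om$ \eqref{eq:fom} is injective with probability greater than $3/4$. Choose $W$ and $\om$ for which all three properties hold, and put $f'_i=f_\om$. The inequality $\Delta_k(\om)<1/k$ provides the required time $t$.

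For $j\ne i$ let $f'_j$ be the extension of $f_j$ to $D_j\cup C_j$ from Claim~\ref{clm:record} that records the first $s$ letters from $C_j$ with error probability less than $\si/r$.

\emph{Legibility.} The new labels of $f^\circ$ and of $f'_j$, $j\ne i$, have depth $0$. By the choice of $\beta$, outside an event of probability at most $r\si$,
$$
\Psi_m(f^\circ)=\Psi_m(f_i)\qquad\text{and}\qquad\Psi_m(f'_j)=\Psi_m(f_j)\quad\forall\,j\ne i \;.
$$
This takes care of the critical sets that do not contain $i$. If $S\ni i$, we read the digest from $\Psi(f'_j)$, $j\in S\sm i$, with error probability at most $\si$. Using the digest and $\Psi(f'_i)$ we then recover $\Psi_m(f^\circ)$, with an additional error probability at most $\si$. In both cases $(\Psi_m(f_j))_{j\in S}$ is recovered with error probability at most $(r+2)\si$, so the new system is legible.
\end{proof}

\subsection{}

We can now prove the converse to Theorem~\ref{thm:fin}.

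\begin{thm} \label{thm:inf}
Let $p$ be a distribution on a product $A_1\times\dots\times A_r$ of countable sets with fully supported marginals $p_i$, and let $\de>0$. There are injections $f_i:A_i\to\Lc$, bijective whenever $H(p_i)=\infty$, such that for every non-empty $S\subset\{1,\dots,r\}$ the image $\mu_S$ of $p_S$ in $\Lc^S$ is Liouville if and only if $I(p_S)<\infty$. For critical $S$ the first increment of the walk $(\Lc^S,\mu_S)$ can be recovered from its boundary point with probability at least $1-\de$.
\end{thm}

\begin{proof}
By \eqref{eq:crit}, an index $i$ with $H(p_i)<\infty$ belongs to no critical set. For such an index we take any injection of $A_i$ into the abelian group $\Phi$, which makes $f_i(p_i)$ Liouville. While constructing the other maps we disregard these indices. We may also assume that $1-\de>\max_xp_S(x)$ for all critical $S$.

Enumerate $\Lc$ and the alphabets, and start with any legible system. At stage $k=1,2,\dots$ take $i\equiv k\pmod r$ and perform three extensions, each of which preserves legibility.
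\begin{itemize}
\item[(1)] Apply Lemma~\ref{lem:key}, and let $t_k$ be the time it provides.
\item[(2)] Using Claim~\ref{clm:stab}(b), extend the $i$-th labelling by labels from $\Phi$, so that its domain contains the first $k$ letters of $A_i$ and has measure greater than $1-1/(kt_k)$. Denote the result by $F_k$.
\item[(3)] Using Claim~\ref{clm:stab}(a), assign the first element of $\Lc$ that is not yet a label of the $i$-th labelling to a blank letter of sufficiently small probability.
\end{itemize}
In the limit we obtain bijections $f_i:A_i\to\Lc$.

The measure $\mu_i=f_i(p_i)$ has full support, and $\|\mu_i-F_k(p_i)\|\le2/(kt_k)$ for $k\equiv i$. Therefore
$$
\|\ph\mu_i^{*t_k}-\mu_i^{*t_k}\|\le5/k\qquad\forall\,\ph\in\Phi_{[-k,k]} \;,
$$
and $\mu_i$ is Liouville by Claim~\ref{clm:liou}. By Theorem~\ref{thm:fin}, $\mu_S$ is then Liouville whenever $I(p_S)<\infty$.

Now let $S$ be critical. Let $g_t$ be the walk $(\Lc^S,\mu_S)$, and let $g_t^{(k)}$ be the walk on $\Lc^S$ defined by the labellings available after stage $k$. The limit configurations of the latter are functions of $g_t^{(k)}$ and of $X_{t+1},X_{t+2},\dots$, and these letters are independent of $(X_1,g_t^{(k)})$. Hence legibility implies that $X_1^S$ can be guessed from $g_t^{(k)}$ alone with probability greater than $1-\de$. For fixed $t$ one has $\Pb\{g_t^{(k)}=g_t\}\to1$ as $k\to\infty$. Since $X_1^S$ determines $g_1$, we conclude that
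$$
\Eb\max_g\Pb\{g_1=g\mid g_t\}\ge1-\de\qquad\forall\,t\ge1 \;.
$$
By \eqref{eq:mart}, the same inequality holds with the boundary point $\xi$ in place of $g_t$. This is the last assertion of the theorem. As $1-\de>\max_g\mu_S(g)$, it also shows that $\xi$ is not constant. Finally, every $S$ with $I(p_S)=\infty$ contains a critical set, so that $\mu_S$ has a non-Liouville quotient.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $I(p)=\infty$, then both marginal entropies are infinite and the set $\{1,2\}$ is critical. Theorem~\ref{thm:inf} then gives (iii) together with the last assertion. Clearly, (iii) implies (ii). Since coordinatewise maps do not increase mutual information, (ii) implies (i) by Theorem~\ref{thm:fin}.
\end{proof}

\section{Lamplighters in higher dimensions} \label{sec:6}

\subsection{}

Applied to a diagonal matrix, the Main Theorem shows that every distribution of infinite entropy is the list of weights of a fully supported Liouville measure on $\Lc$. This is no longer true for the groups $\Lc_d$ with $d\ge3$, although they are amenable and ICC as well. The following theorem extends the finite entropy result of Erschler \cite{Ers04} for these groups.

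\begin{thm} \label{thm:d}
Let $d\ge3$. An irreducible measure $\mu$ on $\Lc_d$ is non-Liouville whenever
\begin{equation} \label{eq:mom}
\sum_g\mu(g)\bigl(-\log\mu(g)\bigr)^{2/d}<\infty \;.
\end{equation}
The exponent $2/d$ cannot be replaced with a smaller one.
\end{thm}

\begin{proof}
Suppose that $\mu$ satisfies \eqref{eq:mom} and is Liouville. Replace it with its lazy version, which satisfies \eqref{eq:mom} as well. Let $\ol\mu$ be its projection to $\ZZ^d$, and write $g_t=(n_t,\psi_t)$. Order $\ZZ^d$ lexicographically, denote by $\psi_t^{<y}$ the restriction of $\psi_t$ to the points that precede $y$, and put
$$
e_t(y)=H\bigl(\psi_t(y)\mid\psi_t^{<y}\bigr)\in[0,1] \;,\qquad
w_t(y)=I\bigl(h_1;\psi_{t+1}(y)\mid\psi_{t+1}^{<y}\bigr)\ge0 \;.
$$
Given $h_1=(n,\ph)$, the configuration $\psi_{t+1}$ is distributed as $\ph+T^n\psi_t$. The order is translation invariant, so that
\begin{equation} \label{eq:heat}
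e_{t+1}=\ol\mu*e_t+w_t \;,\qquad e_0=0 \;.
\end{equation}
Property \eqref{eq:inv} with $g=\eps_y$ implies that $e_t(y)\to1$ for every $y$. By \eqref{eq:heat} and dominated convergence, $w_t\to0$ pointwise.

Let $Z=-\log\mu(h_1)$. We claim that for every set $B\subset\ZZ^d$ with at most $m$ points
\begin{equation} \label{eq:source}
\sum_{y\in B}w_t(y)\le1+\Eb\min(Z,m) \;.
\end{equation}
Indeed, let $h'=h_1$ if $Z\le m$, and $h'=*$ otherwise. By the chain rule,
$$
w_t(y)\le I\bigl(h';\psi_{t+1}(y)\mid\psi_{t+1}^{<y}\bigr)+\Pb\{Z>m\} \;.
$$
The first term is the drop in the conditional entropy of $h'$ caused by revealing the lamp at $y$ after all the preceding ones. Its sum over $B$ is thus at most $H(h')\le1+\Eb\bigl(Z\mathbf 1_{Z\le m}\bigr)$, which proves \eqref{eq:source}.

The support of $\ol\mu$ contains $0$ and generates $\ZZ^d$, so $\max_y\ol\mu^{*s}(y)=O(s^{-d/2})$ \cite[\S~7, P6]{Spi76}. Consequently, the Green function $\Gc=\sum_{s\ge0}\ol\mu^{*s}$ satisfies $\sum_{y\in B}\Gc(y)\le c|B|^{2/d}$ for some $c$ and all finite $B$. The increasing sets
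$$
B_k=\bigl\{y:\Gc(-y)>c\,2^{k(2/d-1)}\bigr\}
$$
therefore have fewer than $2^k$ points. By \eqref{eq:source}, applied to $B_{k+1}\sm B_k$,
$$
\sum_{y\notin B_{k_0}}\Gc(-y)w_t(y)\le c\sum_{k\ge k_0}2^{k(2/d-1)}\bigl(1+\Eb\min(Z,2^{k+1})\bigr) \;.
$$
Since $0<2/d<1$, one has $\sum_{k\ge0}2^{k(2/d-1)}\min(Z,2^{k+1})=O(1+Z^{2/d})$. By \eqref{eq:mom}, the right-hand side is the tail of a convergent series, and it does not depend on $t$. Together with the pointwise convergence $w_t\to0$ this gives $(\Gc*w_t)(0)\to0$. Solving \eqref{eq:heat}, we obtain
$$
\sum_{t=1}^ne_t(0)=\sum_{t=1}^n\sum_{s=0}^{t-1}\bigl(\ol\mu^{*(t-1-s)}*w_s\bigr)(0)\le\sum_{s=0}^{n-1}(\Gc*w_s)(0)=o(n) \;,
$$
which contradicts $e_t(0)\to1$.

To see that the exponent is optimal, let $\mu_0$ be the step distribution of the simple random walk on $\ZZ^d\subset\Lc_d$, and put
$$
\mu=\tfrac12\mu_0+c'\sum_{k\ge1}k4^{-k}\Unif\bigl(\Phi_{[-2^k,2^k]^d}\bigr) \;,
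$$
where $c'$ is the normalizing constant. On the support of the $k$-th term $-\log\mu=O(2^{kd})$, so the sum in \eqref{eq:mom} converges for every positive exponent smaller than $2/d$. Consider the first $\lfloor4^k/\sqrt k\rfloor$ steps. With probability tending to $1$ the lamplighter stays in the cube $[-2^{k-1},2^{k-1}]^d$, and one of the steps is drawn from the $k$-th term. Such a step makes the conditional law of the configuration invariant under all changes inside this cube. Hence $\mu$ is Liouville by Claim~\ref{clm:liou}.
\end{proof}

\subsection{}

It follows that the matrix and the groups cannot be prescribed at the same time.

\begin{cor}
There is a probability matrix of infinite mutual information such that, for $d\ge3$, no bijection of the set of its rows onto $\Lc_d$ produces a Liouville marginal.
\end{cor}

\begin{proof}
Take the diagonal matrix with entries proportional to $1/(k\log^2k)$, $k\ge2$. Its mutual information equals its entropy and is infinite, whereas its entries satisfy \eqref{eq:mom}.
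\end{proof}

\begin{thebibliography}{BBR88}

\bibitem[AC93]{AC93}
R.~Ahlswede and I.~Csisz\'ar, \emph{Common randomness in information theory and cryptography. I. Secret sharing}, IEEE Trans. Inform. Theory \textbf{39} (1993), 1121--1132.

\bibitem[Alp24]{Alp24}
A.~Alpeev, \emph{Secret sharing on the Poisson--Furstenberg boundary I}, arXiv:2406.01580.

\bibitem[BBR88]{BBR88}
C.~H.~Bennett, G.~Brassard, and J.-M.~Robert, \emph{Privacy amplification by public discussion}, SIAM J. Comput. \textbf{17} (1988), 210--229.

\bibitem[CF25]{CF25}
K.~Chawla and J.~Frisch, \emph{Non-realizability of the Poisson boundary}, arXiv:2506.14029.

\bibitem[Cov75]{Cov75}
T.~M.~Cover, \emph{A proof of the data compression theorem of Slepian and Wolf for ergodic sources}, IEEE Trans. Inform. Theory \textbf{21} (1975), 226--228.

\bibitem[Der80]{Der80}
Y.~Derriennic, \emph{Quelques applications du th\'eor\`eme ergodique sous-additif}, Ast\'erisque \textbf{74} (1980), 183--201.

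\bibitem[EF22]{EF22}
A.~Erschler and J.~Frisch, \emph{Poisson boundary of group extensions}, arXiv:2206.11111.

\bibitem[Ers04]{Ers04}
A.~Erschler, \emph{Liouville property for groups and manifolds}, Invent. Math. \textbf{155} (2004), 55--80.

\bibitem[Fel71]{Fel71}
W.~Feller, \emph{An introduction to probability theory and its applications}, vol.~II, 2nd ed., Wiley, 1971.

\bibitem[FF26]{FF26}
B.~Forghani and J.~Frisch, \emph{Non-stability of Liouville measures under convex combinations}, arXiv:2602.01318.

\bibitem[ILL89]{ILL89}
R.~Impagliazzo, L.~A.~Levin, and M.~Luby, \emph{Pseudo-random generation from one-way functions}, Proc. 21st ACM Symposium on Theory of Computing, 1989, 12--24.

\bibitem[Kai92]{Kai92}
V.~A.~Kaimanovich, \emph{Measure-theoretic boundaries of Markov chains, $0$--$2$ laws and entropy}, Harmonic analysis and discrete potential theory, Plenum, 1992, 145--180.

\bibitem[Kai00]{Kai00}
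V.~A.~Kaimanovich, \emph{The Poisson formula for groups with hyperbolic properties}, Ann. of Math. (2) \textbf{152} (2000), 659--692.

\bibitem[Kai24]{Kai24}
V.~A.~Kaimanovich, \emph{Liouville property and Poisson boundary of random walks with infinite entropy: what's amiss?}, Funktsional. Anal. i Prilozhen. \textbf{58} (2024), no.~2, 72--99; arXiv:2503.10145.

\bibitem[KV83]{KV83}
V.~A.~Kaimanovich and A.~M.~Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem[Mau93]{Mau93}
U.~M.~Maurer, \emph{Secret key agreement by public discussion from common information}, IEEE Trans. Inform. Theory \textbf{39} (1993), 733--742.

\bibitem[Ros81]{Ros81}
J.~Rosenblatt, \emph{Ergodic and mixing random walks on locally compact groups}, Math. Ann. \textbf{257} (1981), 31--42.

\bibitem[Spi76]{Spi76}
F.~Spitzer, \emph{Principles of random walk}, 2nd ed., Springer, 1976.

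\bibitem[SW73]{SW73}
D.~Slepian and J.~K.~Wolf, \emph{Noiseless coding of correlated information sources}, IEEE Trans. Inform. Theory \textbf{19} (1973), 471--480.

\end{thebibliography}

\end{document}
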